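\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmx}{\begin{bmatrix}}
\newcommand{\emx}{\end{bmatrix}}

\begin{document}

\title[Zeta functions and Godsil--McKay pairs]{A short proof that zeta functions
distinguish most Godsil--McKay pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godsil--McKay switching preserves the spectrum of a graph. Durfee and Martin
showed that switching on four vertices almost always changes the Ihara zeta
function, both of the graph and of its cone. We give a short proof, based on a
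factorization of the change in a product of degrees. It needs no hypothesis on
the minimum degree, and it bounds the proportion of exceptions by $4/\sqrt n$,
which is optimal up to the constant.

We also include a short proof of their theorem on the spectra of joins.
\end{abstract}

\maketitle

\section{Introduction}

When two graphs have the same spectrum, can a zeta function tell them apart?
The natural test case is the switching construction of Godsil and McKay
\cite{GM}, or GM switching. Switching on four vertices accounts for the lower
bound of Haemers and Spence \cite{HS} on the number of graphs with a cospectral
mate; see \cite{AvdBS} for more recent counts. Xiang \cite{Xi} has announced
that almost all graphs are determined by their spectrum together with that of
their complement. GM switching preserves both spectra, so the graphs in
question here are among the exceptions.

Durfee and Martin \cite{DM} conjectured that zeta functions determine almost
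all graphs which the spectrum does not. Their main theorem in this direction
\cite[Thm 4.2]{DM} goes as follows. Take a regular graph on 4 vertices and a
graph on $n$ vertices of minimum degree at least 2, and connect them in a
random way that permits switching. Then, with probability tending to 1 as
$n\to\infty$, the switch changes the Ihara zeta function. For the zeta function
of the cone, minimum degree 1 is enough.

Their proof, the only one we know of, compares products of degrees before and
after the switch. It first conditions on an event controlling the minimum
degree. It then conditions on the number of switched vertices and on two of the
four neighborhoods, and counts roots of a quadratic equation. Finally, it
removes the conditioning with a binomial estimate and two applications of the
law of large numbers.

We keep their idea of comparing products of degrees. The new point is that the
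difference of the two products \emph{factors}:
\[
\prod_{i=1}^4 (w+y_i)-\prod_{i=1}^4 (w-y_i)
=2w\,(y_1+y_2)(y_1+y_3)(y_1+y_4)
\qquad\text{if } y_1+y_2+y_3+y_4=0 .
\]
In the application $w$ is positive, and each of the last three factors is the
position of a lazy random walk after $n$ steps. So the theorem reduces to the
fact that such a walk is unlikely to be at the origin. No conditioning is
needed, and the cone becomes a special case.

\medskip
The paper is arranged as follows.

Section \ref{sec:ihara} recalls the Ihara zeta function and Bass's determinant
formula, which is the only result about zeta functions that we quote.

In Section \ref{sec:GM}, we prove the theorem with no minimum degree hypothesis
and with an explicit rate (Theorem \ref{thm:GM}), and then check that the rate
is sharp. Section \ref{sec:join}, which is independent of the rest, treats the
other theorem of \cite{DM}, on the spectra of joins (Theorem \ref{thm:join}).
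Numbered references to \cite{DM} follow the arXiv version.

\section{The Ihara zeta function} \label{sec:ihara}

Let $G=(V,E)$ be a finite simple graph, with adjacency matrix $A$ and diagonal
degree matrix $D$. We write $G\vee H$ for the join of $G$ and $H$, and
$G^*=G\vee K_1$ for the cone of $G$.

A \emph{closed geodesic} is a closed walk in which, reading cyclically, no
oriented edge is followed immediately by its reverse. It is \emph{primitive} if
it is not a repetition of a shorter one. The Ihara zeta function is
\[
Z_G(t)=\prod_\gamma \bigl(1-t^{\ell(\gamma)}\bigr)^{-1},
\]
where $\gamma$ ranges over primitive closed geodesics up to cyclic shift, and
$\ell(\gamma)$ is the length. A closed geodesic cannot visit a vertex of degree
1, so deleting such a vertex does not change $Z_G$.

Bass's formula \cite{Ba} (see also \cite{ST}) says that, for every finite
simple graph,
\begin{equation} \label{eq:bass}
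Z_G(t)^{-1}=(1-t^2)^{|E|-|V|}\det\bigl(I-tA+t^2(D-I)\bigr).
\end{equation}
Put $\Pi(G)=\prod_{v\in V}(\deg v-1)$. The following consequence is standard,
and a form of it underlies the argument in \cite{DM}.

\begin{lem} \label{lem:product}
Graphs with the same order, size and Ihara zeta function have the same value of
$\Pi$.
\end{lem}

\begin{proof}
For such graphs the determinants in \eqref{eq:bass} agree. The coefficient of
$t^{2|V|}$ in the determinant is $\det(D-I)=\Pi(G)$.
\end{proof}

\section{Constructions}

\subsection{GM switching} \label{sec:GM}

Let $G_B$ be a regular graph on $\{1,2,3,4\}$ and let $G_C$ be a graph on
$n\ge1$ further vertices, with adjacency matrices $B$ and $C$. Call a
$4\times n$ matrix $N$ of zeros and ones \emph{admissible} if each column
contains 0, 2 or 4 ones. There are 8 possible columns, and so $8^n$ admissible
matrices. Form $\tilde N$ by complementing each column of $N$ that has exactly
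two ones. The \emph{GM pair} attached to $(B,C,N)$ consists of the graphs $G$
and $\tilde G$ with adjacency matrices
\[
\bmx B & N\\ {}^tN & C\emx
\qquad\text{and}\qquad
\bmx B & \tilde N\\ {}^t\tilde N & C\emx .
\]
They have the same order and size, and every vertex of $G_C$ has the same
degree in both.

Identify a column of $N$ with its support in $\{1,2,3,4\}$. For $j=2,3,4$, set
\[
s_j=\#\bigl\{\text{columns equal to }\{1,j\}\bigr\}
-\#\bigl\{\text{columns equal to the complement of }\{1,j\}\bigr\}.
\]

\begin{thm} \label{thm:GM}
Let $G_B$ be regular on $4$ vertices and let $G_C$ be any graph on $n$
vertices. If $s_2s_3s_4\ne0$, then
\[
Z_G\ne Z_{\tilde G}\qquad\text{and}\qquad Z_{G^*}\ne Z_{\tilde G^*}.
\]
The proportion of admissible $N$ with $s_2s_3s_4=0$ is less than $4/\sqrt n$.
In particular, the proportion of admissible $N$ for which both zeta functions
distinguish $G$ from $\tilde G$ tends to $1$ as $n\to\infty$.
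\end{thm}

\begin{proof}
Suppose $s_2s_3s_4\neq0$. Adding a column of ones or deleting a column of zeros
does not affect the $s_j$. The cones form the GM pair obtained by coning $G_C$
and adding a column of ones to $N$, so it suffices to show
$Z_G\ne Z_{\tilde G}$. A vertex of $G_C$ with degree 1 in $G$ has a zero
column, and we can delete it from both graphs without changing their zeta
functions. Repeating this, we may assume there is no such vertex. Then
$c=\prod_{v\in G_C}(\deg_G v-1)$ is nonzero.

For $1\le i\le4$, write $\deg_G i-1=w+y_i$, where $\sum y_i=0$. Since $N$ has
at least three columns with two ones, the four degrees sum to at least 6, and
so $w>0$. As $G_B$ is regular, only the columns with two ones contribute to
$y_i$. Such a column contributes $\frac12$ if it contains $i$, and $-\frac12$
otherwise. Hence $y_1+y_j=s_j$, and switching fixes $w$ and negates every
$y_i$.

Let $e_k$ be the $k$-th elementary symmetric function of $y_1,\dots,y_4$.
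Since $e_1=0$, we have
\[
s_2s_3s_4=(y_1+y_2)(y_1+y_3)(y_1+y_4)=y_1^2e_1+e_3=e_3,
\]
and therefore
\begin{equation} \label{eq:factor}
\prod_{i=1}^4(w+y_i)-\prod_{i=1}^4(w-y_i)=2w^3e_1+2we_3=2w\,s_2s_3s_4 .
\end{equation}
Thus $\Pi(G)-\Pi(\tilde G)=2cw\,s_2s_3s_4\ne0$, and Lemma \ref{lem:product}
gives $Z_G\ne Z_{\tilde G}$.

Now choose $N$ uniformly at random. Each $s_j$ is a sum of $n$ independent
steps, equal to $1,-1,0$ with probabilities $\frac18,\frac18,\frac34$. So
\begin{equation} \label{eq:return}
P(s_j=0)=\frac1{2\pi}\int_{-\pi}^{\pi}
\Bigl(\frac{3+\cos\theta}{4}\Bigr)^n d\theta
\le\frac1{2\pi}\int_{-\infty}^{\infty}e^{-n\theta^2/(2\pi^2)}\,d\theta
=\sqrt{\frac{\pi}{2n}},
\end{equation}
because $0<\frac14(3+\cos\theta)=1-\frac12\sin^2\frac\theta2\le
1-\frac{\theta^2}{2\pi^2}$ for $|\theta|\le\pi$. Summing over $j$ gives
$P(s_2s_3s_4=0)\le3\sqrt{\pi/(2n)}<4/\sqrt n$.
\end{proof}

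The last assertion of the theorem contains both cases of \cite[Thm 4.2]{DM}.
For that assertion alone, the estimate in \eqref{eq:return} can be skipped,
since the first integral tends to 0 by dominated convergence.

\begin{ex}
Let $B=0$ and $C=0$ with $n=3$, and let the columns of $N$ be $\{1,2\}$,
$\{1,3\}$ and $\{1,4\}$. Then $G$ is $K_{1,3}$ with each edge subdivided, and
$\tilde G$ is a 6-cycle together with an isolated vertex. Here
$s_2=s_3=s_4=c=1$ and $w=\frac12$, in agreement with $\Pi(G)=0$ and
$\Pi(\tilde G)=-1$. The zeta functions are $1$ and $(1-t^6)^{-2}$.
\end{ex}

\begin{rem}
Neither the criterion nor the order $n^{-1/2}$ can be improved for general
$G_C$. To see this, take $G_C=K_n$ and suppose that some $s_j$ vanishes, say
$s_2$. The permutation $(12)(34)$ is an automorphism of $G_B$, which is a union
of perfect matchings of $K_4$. Applied to the rows of $N$, it has the same
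effect as switching, except that it fixes the columns $\{1,2\}$ and $\{3,4\}$
where switching exchanges them. These two columns occur equally often, so a
permutation of the vertices of $K_n$ makes up the difference. Hence
$G\simeq\tilde G$. (This is an instance of the isomorphism criterion of Abiad,
Brouwer and Haemers \cite{ABH}, who also use changes of degree to detect
non-isomorphic switches.)

So for $G_C=K_n$, either zeta function distinguishes the pair exactly when
$s_2s_3s_4\ne0$. The first integrand in \eqref{eq:return} is positive, and is
at least $(1-\theta^2/8)^n\ge\frac78$ for $|\theta|\le1/\sqrt n$. The
proportion of exceptions therefore lies between $1/(4\sqrt n)$ and $4/\sqrt n$.
\end{rem}

\begin{rem}
Equation (4.1) of \cite{DM} says that the left side of \eqref{eq:factor}
vanishes. There the first two rows of $N$ are fixed, and the equation is
treated as a quadratic in the third row sum, with at most two solutions. The
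factorization shows that this quadratic is identically zero when $s_2=0$, a
case not discussed there. By \eqref{eq:return}, the omission does not affect
the conclusion.
\end{rem}

\subsection{Joins} \label{sec:join}

We turn to \cite[Thm 3.2]{DM}, which was proved there by an induction on traces
of powers of a block matrix. Write $\bar A$ and $\bar D$ for the adjacency and
degree matrices of the complement, $\one$ for the all-ones vector, and
$J=\one\,{}^t\one$.

The ideas in this subsection are not new. The function $\gamma_G$ below is a
coronal in the sense of McLeman and McNicholas \cite{MM}. Lin, Liu and Xue
\cite[\S3.1]{LLX} use coronals and a Schur complement to find the
characteristic polynomial of $\alpha D+(1-\alpha)A$ for a join. We instead
subtract $J$, which makes the matrix of a join block diagonal. This is the
classical route to Cvetkovi\'c's join formula for the adjacency matrix (see
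\cite[\S2.1]{CRS}), and it gives both implications at once.

\begin{thm} \label{thm:join}
Let $x\in\C$, let $H$ be a graph, and let $G_1,G_2$ be graphs of order $n$.
Then $G_1$ and $G_2$ are cospectral for both $A+xD$ and $\bar A+x\bar D$ if and
only if $G_1\vee H$ and $G_2\vee H$ are.
\end{thm}

\begin{proof}
For any graph $G$, put
\[
M_G=A+xD-J,\qquad q_G(\lambda)=\det(\lambda I-M_G),\qquad
\gamma_G(\lambda)={}^t\one(\lambda I-M_G)^{-1}\one .
\]
If $G$ has order $r$, then $\bar A+x\bar D=(x(r-1)-1)I-M_G$. Also, as $J$ has
rank one,
\[
\det(\lambda I-A-xD)=\det(\lambda I-M_G-J)
=q_G(\lambda)\bigl(1-\gamma_G(\lambda)\bigr).
\]
So knowing the two spectra of $G$ is the same as knowing $q_G$ and $\gamma_G$.

Let $H$ have order $h$. For $G$ of order $n$, the matrix $M_{G\vee H}$ is block
diagonal, with blocks $M_G+xhI$ and $M_H+xnI$. Hence
\[
q_{G\vee H}(\lambda)=q_G(\lambda-xh)\,q_H(\lambda-xn),\qquad
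\gamma_{G\vee H}(\lambda)=\gamma_G(\lambda-xh)+\gamma_H(\lambda-xn).
\]
Since $q_H$ is a nonzero polynomial, the pairs $(q_G,\gamma_G)$ and
$(q_{G\vee H},\gamma_{G\vee H})$ determine each other.
\end{proof}

\begin{thebibliography}{AvdBS25}

\bibitem[ABH14]{ABH}
A.~Abiad, A.~E. Brouwer and W.~H. Haemers,
\emph{Godsil--McKay switching and isomorphism}, arXiv:1406.4170 (2014).

\bibitem[AvdBS25]{AvdBS}
A.~Abiad, N.~van de Berg and R.~Simoens,
\emph{Counting cospectral graphs obtained via switching},
arXiv:2503.08627 (2025).

\bibitem[Bas92]{Ba}
H.~Bass, \emph{The Ihara--Selberg zeta function of a tree lattice},
Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem[CRS10]{CRS}
D.~Cvetkovi\'c, P.~Rowlinson and S.~Simi\'c,
\emph{An introduction to the theory of graph spectra},
London Math. Soc. Student Texts 75, Cambridge University Press, 2010.

\bibitem[DM14]{DM}
C.~Durfee and K.~Martin,
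\emph{Distinguishing graphs with zeta functions and generalized spectra},
arXiv:1410.1610 (2014).

\bibitem[GM82]{GM}
C.~D. Godsil and B.~D. McKay, \emph{Constructing cospectral graphs},
Aequationes Math. \textbf{25} (1982), 257--268.

\bibitem[HS04]{HS}
W.~H. Haemers and E.~Spence, \emph{Enumeration of cospectral graphs},
European J. Combin. \textbf{25} (2004), 199--211.

\bibitem[LLX17]{LLX}
H.~Lin, X.~Liu and J.~Xue,
\emph{Graphs determined by their $A_\alpha$-spectra}, arXiv:1709.00792 (2017).

\bibitem[MM11]{MM}
C.~McLeman and E.~McNicholas, \emph{Spectra of coronae},
Linear Algebra Appl. \textbf{435} (2011), 998--1007.

\bibitem[ST96]{ST}
H.~M. Stark and A.~A. Terras,
\emph{Zeta functions of finite graphs and coverings},
Adv. Math. \textbf{121} (1996), 124--165.

\bibitem[Xia26]{Xi}
Z.~Xiang,
\emph{Almost all graphs are determined by their generalized spectrum},
arXiv:2610.11047 (2026).

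\end{thebibliography}

\end{document}
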